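\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cNr}{\cN_\textup{vtx}}
\newcommand{\bT}{\mathsf{T}}
\newcommand{\bA}{\mathsf{A}}
\newcommand{\bV}{\mathsf{V}}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{\mathsf{ind}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}

\begin{document}

\title{Boxes and Slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{A brief introduction}

\subsection{Overview}

The purpose of this note is to give a short proof of the theorem of
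Nekrasov and Okounkov that identifies the refined vertex of Iqbal,
Koz\c{c}az, and Vafa \cite{IKV} with a limit of the $K$-theoretic
Donaldson--Thomas vertex. This is the theorem announced in the overview
of \cite{NO} and stated there as Theorem~2. We prove it with three
arbitrary legs and for all preferred slopes\footnote{The correspondence
between membranes and sheaves proposed in \cite{NO} is a conjecture.
The other theorem of that paper, on rigidity, is logically independent
of Theorem~2. It is neither used nor reproved here.}.

The limit in question counts 3-dimensional partitions by their
\emph{index}, the virtual number of positive tangent weights. By its
definition, the index is a sum over \emph{pairs} of boxes. The theorem
says that for a preferred slope it is a sum of signs attached to
individual boxes.

Our proof rests on one observation: a pair of boxes contributes nothing
unless the two boxes are \emph{comparable} in the coordinatewise order.
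The boxes lying below a given box form a full rectangular block,
whatever the partition may be. So the sum over them is a product of
three geometric progressions that depends on the given box alone.

\subsection{Earlier work}

\subsubsection{}

The proof in \cite{NO} occupies Section 8.3 and the Appendix. Two legs
are cut off, which reduces the theorem to a statement called the balance
lemma, and a second cut-off reduces that lemma to finite partitions. A
finite partition is then viewed as a framed sheaf of large rank on
$\C^2$. The symplectic form on the moduli of such sheaves pairs positive
tangent weights with negative ones, apart from two exceptional weights.
These are ruled out by a lemma on resolutions of nested monomial ideals.

The later treatments known to us quote this argument or adapt it. The
case without legs enters the proof of Nekrasov's formula in \cite{Ok},
and Arbesfeld \cite{Arb} uses the theorem to write down all preferred
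limits of the vertex. Thimm \cite[Section 5.2]{Th} follows the Appendix
of \cite{NO} in an orbifold setting. Kononov, Okounkov, and Osinenko
\cite[Section 3.2]{KOO} treat stable pairs with two legs, again by
passing to sheaves on $\C^2$ and excluding the exceptional weights.

\subsubsection{}

Here, everything that takes place on $\C^2$ is replaced by Lemma
\ref{l_comp}, a remark about the vertices of a unit cube, and by the
geometric progressions just mentioned. The legs are then handled all at
once by a single identity, with no balance lemma. Once the tangent
character is written down, the proof consists of counting signs of
monomials.

Two devices are taken from \cite[Sections 8.3.4 and 8.3.6]{NO}: cutting
off the legs so that distant terms of rank zero drop out, and reading
the direction of the profile from its corners. The formula for the
tangent character is from \cite{mnop}. All three are proved below.
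Elementary arguments about boxes near a common diagonal, related in
spirit to Lemma \ref{l_comp}, have been used before to determine
parities and signs, see \cite[Section 4]{mnop} and, in dimension four,
\cite{Mon}.

\subsection{Plan of the paper}

Section \ref{s_index} defines the index and states the theorem. The
proof is in Section \ref{s_proof}, first for finite partitions and then
in general.

\section{The index of a partition}\label{s_index}

\subsection{Virtual tangent spaces}

\subsubsection{}\label{s_legs}

Let $I\subset\cO=\C[x_1,x_2,x_3]$ be a monomial ideal with
$\dim\cO/I\le1$. The corresponding partition is the set of boxes
$$
\pi=\{b\in\Z_{\ge0}^3 \mid x^b\notin I\}\,.
$$
We write $a\le b$ if $a_i\le b_i$ for all $i$. If $b\in\pi$ and
$0\le a\le b$, then $a\in\pi$. The \emph{legs} of $\pi$ are the
cylinders
$$
\pi_i=\{b\in\pi \mid b+ke_i\in\pi \textup{ for all } k\ge 0\}\,,
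\quad i=1,2,3\,,
$$
and $\lambda\subset\Z^2_{\ge0}$ will denote the cross-section of
$\pi_3$.

Fix an integer $m$ larger than all exponents in a finite set of monomial
generators of $I$. A box $b\in\pi$ with $b_i\ge m$ lies in $\pi_i$, and
its other two coordinates are less than $m$ because $\dim\cO/I\le 1$.
Thus, outside the cube $[0,m)^3$, the partition is the disjoint union of
its legs.

\subsubsection{}

We use $x_i$ also for the weight of this function under
$\bT=(\C^\times)^3$. A bar denotes the duality $x^a\mapsto x^{-a}$, and
the rank $\rk$ of a Laurent polynomial is the sum of its coefficients.
Set
$$
D=\prod_{i=1}^3(1-x_i)\,,\quad Q=\sum_{b\in\pi}x^b\,,\quad
Q_i=\sum_{b\in\pi_i}x^b\,,\quad Q_0=Q-Q_1-Q_2-Q_3\,.
$$
By Section \ref{s_legs}, $Q_0$ and $(1-x_i)Q_i$, $i=1,2,3$, are
polynomials.

The virtual tangent space at $I$ and its vertex part are
$$
\cN(\pi)=\chi(\cO)-\chi(I,I)\,,\qquad
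\cNr(\pi)=\cN(\pi)-\sum_{i=1}^3\cN(\pi_i)\,.
$$
The characters of $\cO$ and $I$ are $D^{-1}$ and $D^{-1}-Q$. Hence the
alternating sum of the generators in a finite equivariant free
resolution of $I$ is $1-DQ$, and
$\chi(I,I)=\ol{(1-DQ)}\,(D^{-1}-Q)$.

\subsubsection{}

From now on, all characters are restricted to the Calabi--Yau torus
$$
\bA=\{x_1x_2x_3=1\}\subset\bT\,.
$$
On $\bA$ we have $\ol D=-D$, and therefore
\begin{equation}\label{eN}
\cN(\pi)=Q-\ol Q+D\,Q\,\ol Q\,.
\end{equation}
Substituting $Q=Q_0+\dots+Q_3$ gives
\begin{equation}\label{eNvtx}
\cNr(\pi)=Q_0-\ol{Q_0}+D\,Q_0\,\ol{Q_0}
+\sum_{0\le j<i\le3}\left(P_{ij}-\ol{P_{ij}}\right)\,,\quad
P_{ij}=D\,Q_i\,\ol{Q_j}\,.
\end{equation}
The poles of $Q_i\,\ol{Q_j}$ are cancelled by at most two of the three
factors of $D$, so at least one factor is left over. Thus each $P_{ij}$
is a Laurent polynomial of \emph{rank zero}. We also see that $\cNr$ is
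a Laurent polynomial with $\ol{\cNr}=-\cNr$.

\subsection{Slopes}

\subsubsection{}

A generic slope $\sigma$, that is, a generic real direction in the Lie
algebra of $\bA$, divides the nontrivial weights $w$ of $\bA$ into
positive and negative ones. We write $\sgn w=\pm1$ accordingly, set
$\sgn w=0$ for the trivial weight, and extend $\sgn$ \emph{linearly} to
Laurent polynomials. If $V_\pm$ are the positive and negative parts of
$V$, then
$$
\sgn V=\rk V_+-\rk V_-=\rk\left(V-\ol V\right)_+\,,\qquad
\sgn\ol V=-\sgn V\,.
$$
The \emph{index} of $\pi$ is
$$
\ind_\sigma\pi=\rk\cNr(\pi)_+=\tfrac12\sgn\cNr(\pi)\,.
$$

\subsubsection{}

A slope is \emph{preferred} if it is an infinitesimal perturbation of a
one-parameter subgroup $\sigma_0$ that fixes a coordinate axis, which we
take to be the $x_3$-axis. The sign of a weight is then its sign on
$\sigma_0$, and the perturbation is used only for the weights that are
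trivial on $\sigma_0$. These are the powers of $x_3$. So there are four
such slopes, distinguished by the signs of $x_1$ and $x_3$.

\subsection{The refined vertex}

\subsubsection{}

Draw $\lambda$ as a union of unit squares in $\R^2_{\ge0}$. Its
\emph{profile} is the boundary of $\R^2_{\ge0}\setminus\lambda$, which
we traverse by coming down the $x_2$-axis and leaving to the right along
the $x_1$-axis. A corner of the profile is a \emph{valley} if the path
turns there from down to right, and a \emph{peak} if it turns from right
to down.

The function
$$
c(a)=a_1-a_2
$$
increases by $1$ with each unit step of the profile. Hence, for any box
$b$, there is a unique lattice point $p(b)$ on the profile with
$c(p(b))=c(b)$. Following \cite{NO}, we put
$$
\xi_\lambda(b)=
\begin{cases}
x_1\,, & \textup{$p(b)$ is interior to a horizontal segment}\,,\\
x_2\,, & \textup{$p(b)$ is interior to a vertical segment}\,,\\
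x_3\,, & \textup{$p(b)$ is a peak}\,,\\
x_3^{-1}\,, & \textup{$p(b)$ is a valley}\,.
\end{cases}
$$

\subsubsection{}

Let $\pi^n$ and $\pi_i^n$ be the intersections of $\pi$ and $\pi_i$ with
the cube $[0,n)^3$. These are finite partitions. The sum
\begin{equation}\label{eXi}
\Xi(\pi)=\sum_{b\in\pi^n\setminus\pi_3^n}\xi_\lambda(b)
-\sum_{b\in\pi_1^n}\xi_\varnothing(b)
-\sum_{b\in\pi_2^n}\xi_\varnothing(b)
\end{equation}
does not depend on $n\gg0$, because $\xi_\lambda$ and $\xi_\varnothing$
agree far out along the first two legs.

\begin{Theorem}[{\cite[Theorem 2]{NO}}]\label{t_main}
For every partition $\pi$ with legs and every preferred slope $\sigma$,
$$
\ind_\sigma\pi=\rk\left(\Xi-\ol\Xi\right)_+=\sgn\Xi(\pi)\,.
$$
\end{Theorem}

\subsubsection{}

The index vertex of \cite{NO} is the series
$$
\bV^\sigma=\sum_\pi(-q)^{|\pi|}\,(-\bk^{1/2})^{\ind_\sigma\pi}\,,
$$
summed over partitions with given legs, where $q$ and $\bk^{1/2}$ may be
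treated as formal variables and
$|\pi|=|\pi^n|-\sum|\pi_i^n|=\rk\Xi(\pi)$ for $n\gg0$. By Theorem
\ref{t_main},
$$
\bV^\sigma=\sum_\pi\left(q\bk^{1/2}\right)^{\rk\Xi(\pi)_+}
\left(q\bk^{-1/2}\right)^{\rk\Xi(\pi)_-}\,.
$$
Each box is thus weighted by one of two variables, according to the
direction of the profile next to its diagonal slice. This is the
weighting that defines the refined vertex \cite{IKV}. For the comparison
of normalizations, see \cite[Proposition 4.6]{Arb}.

\section{Proof of the theorem}\label{s_proof}

\subsection{Finite partitions}

\subsubsection{}

Reversing $\sigma$ changes the sign of both sides in Theorem
\ref{t_main}, and the statement is symmetric under the exchange of $x_1$
and $x_2$. So we may assume that $x_1$ and $x_3$ are both positive. Every
weight of $\bA$ has a unique expression as $x_1^kx_3^l$, namely
$x^a=x_1^{c(a)}x_3^{a_3-a_2}$, and
\begin{equation}\label{esgn}
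\sgn x_1^kx_3^l=
\begin{cases}
\textup{sign of $k$}\,, & k\ne0\,,\\
\textup{sign of $l$}\,, & k=0\,.
\end{cases}
\end{equation}
We drop $\sigma$ from the notation.

\subsubsection{The comparability lemma}

In view of \eqref{eN}, the contribution of a pair of boxes is governed
by the function
$$
g(u)=\sgn\left(D\,x^u\right)\,,\quad u\in\Z^3\,.
$$
It is even, because $D\,x^{-u}=-\ol{D\,x^u}$.

\begin{Lemma}\label{l_comp}
We have $g(u)=0$ unless $u\ge0$ or $u\le0$.
\end{Lemma}

\begin{proof}
If $u$ has a positive and a negative coordinate, these differ by at
least $2$. So no vertex $v$ of the cube $u+\{0,1\}^3$ has
$v_1=v_2=v_3$, that is, none of the eight weights in $D\,x^u$ is
trivial. Now $D\,x^u$ is a sum of four binomials $\pm(w-x_3w)$, and by
\eqref{esgn} the weights $w$ and $x_3w$ have the same sign when neither
is trivial.
\end{proof}

\subsubsection{}

\begin{Proposition}\label{p_finite}
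If $\pi$ is finite, then
$\displaystyle\ind\pi=\sum_{b\in\pi}\sgn\xi_\varnothing(b)$.
\end{Proposition}

\begin{proof}
By \eqref{eN},
$$
\ind\pi=\sum_{b\in\pi}\sgn x^b+\tfrac12\sum_{a,b\in\pi}g(b-a)\,.
$$
Only pairs with $a\le b$ or $b\le a$ contribute, by Lemma \ref{l_comp}.
Since $g$ is even and $\pi$ contains every box below $b\in\pi$, we get
\begin{equation}\label{eblock}
\ind\pi=\sum_{b\in\pi}
\Big(\sgn x^b-\tfrac12\,g(0)+\sum_{0\le u\le b}g(u)\Big)\,.
\end{equation}
Put $y_i=x_i^{b_i+1}$. Summing the geometric progressions gives
$$
\sum_{0\le u\le b}g(u)=\sgn\big((1-y_1)(1-y_2)(1-y_3)\big)
=-1+\sgn(y_1y_2)-\sgn x^b\,,
$$
because $\sgn y_3=1$, $y_1y_2y_3=x^b$, and $\sgn(y_iy_3)=\sgn y_i$ for
$i=1,2$. For $b=0$ this says $g(0)=-2$. Hence the term of $b$ in
\eqref{eblock} is the sign of
$$
y_1y_2=x_1^{b_1-b_2}\,x_3^{-b_2-1}\,.
$$
This sign is $1$ if $b_1>b_2$ and $-1$ otherwise, and so is the sign of
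$\xi_\varnothing(b)$.
\end{proof}

\subsection{Partitions with legs}

\subsubsection{The corners of the profile}

The preferred leg will enter through the polynomial
$$
K_\lambda=1-DQ_3=(1-x_1)(1-x_2)
\sum_{(i,j)\in\Z_{\ge0}^2\setminus\lambda}x_1^ix_2^j
=\sum_{\textup{valleys }v}x^v-\sum_{\textup{peaks }v}x^v\,.
$$
The last equality is seen by looking at the four squares around a
lattice point. Note that $K_\varnothing=1$.

\begin{Lemma}\label{l_profile}
If $\lambda\subset[0,m)^2$, $n\ge2m$, and $b$ is a box with $b_3<m$,
then
$$
\sgn\left(x_3^n\,x^{-b}K_\lambda\right)=-\sgn\xi_\lambda(b)\,.
$$
\end{Lemma}

\begin{proof}
Let $v$ be a corner, so that $v_1\le m$. If $c(v)=c(b)$, the weight
$x_3^nx^{-b}x^v=x_3^{n+b_1-v_1-b_3}$ is positive. Otherwise its sign is
that of $c(v)-c(b)$. So it is negative for the corners that come
strictly before $p(b)$, and positive for all others. The left-hand side
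is therefore $1-2e$, where $e$ is the number of valleys minus the number
of peaks strictly before $p(b)$.

Valleys and peaks alternate, beginning and ending with a valley. Thus
$e=1$ if the profile arrives at $p(b)$ horizontally, and $e=0$ if it
arrives vertically. In the first case $\xi_\lambda(b)\in\{x_1,x_3\}$ is
positive, and in the second $\xi_\lambda(b)\in\{x_2,x_3^{-1}\}$ is
negative.
\end{proof}

\subsubsection{Conclusion of the proof}

Take $n\gg0$, and set $z_0=0$ and $z_i=x_i^n$ for $i=1,2,3$. By Section
\ref{s_legs}, the character of $\pi_i^n$ is $(1-z_i)Q_i$ and that of
$\pi^n$ is $\sum_{i=0}^3(1-z_i)Q_i$. Hence
$\cN(\pi^n)-\sum\cN(\pi_i^n)$ is given by the right-hand side of
\eqref{eNvtx} with $P_{ij}$ replaced by $(1-z_i)(1-\ol{z_j})P_{ij}$.
Subtracting this from \eqref{eNvtx} and applying $\frac12\sgn$, we find
\begin{equation}\label{ecut}
\ind\pi-\ind\pi^n+\sum_{i=1}^3\ind\pi_i^n=
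\sum_{0\le j<i\le3}
\sgn\Big(\ol{z_j}\,P_{ij}+z_i\,(1-\ol{z_j})\,P_{ij}\Big)\,.
\end{equation}

The $P_{ij}$ do not depend on $n$. If $|c(a)|$ is large, all weights of
$x^aP_{ij}$ have the same sign, and so
$$
\sgn\left(x^aP_{ij}\right)=\pm\rk P_{ij}=0\,.
$$
The exponents of $z_1^{\pm1}$, $z_2^{\pm1}$, and $z_2\ol{z_1}$ all have
$|c|\ge n$. This removes from \eqref{ecut} all terms $\ol{z_j}P_{ij}$
and all terms with $i\le2$. What remains is $\sgn$ applied to
$$
x_3^n\,D\,Q_3\,\sum_{j=0}^2\ol{(1-z_j)\,Q_j}=
\sum_{b\in\pi^n\setminus\pi_3^n}
x_3^n\,x^{-b}\,(K_\varnothing-K_\lambda)\,.
$$
Every box of $\pi\setminus\pi_3$ has $b_3<m$. So Lemma \ref{l_profile},
applied to $\varnothing$ and to $\lambda$, turns \eqref{ecut} into
$$
\ind\pi=\ind\pi^n-\sum_{i=1}^3\ind\pi_i^n+
\sum_{b\in\pi^n\setminus\pi_3^n}
\big(\sgn\xi_\lambda(b)-\sgn\xi_\varnothing(b)\big)\,.
$$
Now evaluate the indices of the four finite partitions by Proposition
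\ref{p_finite}. The difference $\ind\pi^n-\ind\pi_3^n$ cancels the terms
with $\xi_\varnothing$ in the last sum, and we obtain
$$
\ind\pi=\sum_{b\in\pi^n\setminus\pi_3^n}\sgn\xi_\lambda(b)
-\sum_{b\in\pi_1^n}\sgn\xi_\varnothing(b)
-\sum_{b\in\pi_2^n}\sgn\xi_\varnothing(b)\,.
$$
By \eqref{eXi}, this is $\sgn\Xi(\pi)$, and Theorem \ref{t_main} is
proved. \qed

\end{document}
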